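\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpar}{d_{\mathrm p}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W_M}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Ancient solutions of the fully fractional heat equation]
{Classification of Ancient Solutions of the Fully Fractional Heat Equation}
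\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nonnegative ancient solutions of $(\partial_t-\Delta)^su=u^p$ in $\R^n\times(-\infty,0)$ for $n\ge1$, $0<s\le2$ and every Sobolev-subcritical $p>1$. Apart from zero, they are the functions $\kappa(T-t)^{-s/(p-1)}$ with $T\ge0$. No boundedness or blow-up rate is assumed. This contains the Liouville theorem of Guo, Ouyang and Xie for entire solutions ($n\ge2$, $0<s<1$), and extends it to dimension one and to all orders up to two. For sign-changing solutions with a Type-I bound, we obtain the corresponding classification up to and including the critical exponent. The proofs use the integral form of the equation in place of an extension problem.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns ancient solutions of
\begin{equation}\label{eq}
 H^su:=(\partial_t-\Delta)^su=|u|^{p-1}u\quad\text{in }\R^n\times(-\infty,0),
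 \qquad n\ge1,\quad 0<s\le2,\quad p>1.
\end{equation}
Let $G_r(x)=(4\pi r)^{-n/2}e^{-|x|^2/(4r)}$, and put
\[
 S_ru(x,t)=\bigl(G_r*u(\cdot,t-r)\bigr)(x),\qquad
 S_r^*\phi(x,t)=\bigl(G_r*\phi(\cdot,t+r)\bigr)(x).
\]
For $0<s<1$, the operator is $H^su=|\Gamma(-s)|^{-1}\int_0^\infty(u-S_ru)r^{-1-s}\dd r$; see \cite{ST}. To treat all orders together, we let it act on test functions. With $H^*=-\partial_t-\Delta$, set
\begin{equation}\label{adjoint}
 (H^*)^s\phi=\frac1{\Gamma(3-s)}\int_0^\infty r^{2-s}S_r^*(H^*)^3\phi\dd r .
\end{equation}
Since $\partial_rS_r^*=-S_r^*H^*$, integration by parts shows that this is the adjoint of the operator above when $s<1$, and the usual power of $H^*$ when $s=1,2$.

By a \emph{solution} of \eqref{eq} we mean a continuous function $u$ such that
\begin{equation}\label{tail}
 \int_{-\infty}^t\int_{\R^n}
 \frac{|u(y,\tau)|e^{-|x-y|^2/[4(t-\tau)]}}{1+(t-\tau)^{n/2+1+s}}\dd y\dd\tau<\infty
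 \quad\text{at every point $(x,t)$ of the domain},
\end{equation}
and $\int u\,(H^*)^s\phi=\int|u|^{p-1}u\,\phi$ for every smooth $\phi$ with compact support in the domain. Entire solutions are defined in the same way on $\R^n\times\R$. Condition \eqref{tail} is the tail condition of \cite{GOX}, and the classical solutions considered there are solutions in this sense by Fubini's theorem. Set
\[
 \beta=\frac s{p-1},\qquad
 \kappa=\Bigl(\frac{\Gamma(\beta+s)}{\Gamma(\beta)}\Bigr)^{1/(p-1)},\qquad
 p(n,s)=\begin{cases}\frac{n+2s}{n-2s},&n>2s,\\ \infty,&n\le2s.\end{cases}
\]
The functions $\pm\kappa(T-t)^{-\beta}$, $T\ge0$, solve \eqref{eq}. They satisfy the Type-I bound
\begin{equation}\label{typeI}
 |u(x,t)|\le M(-t)^{-\beta}\quad\text{in }\R^n\times(-\infty,0),\ \text{for some }M.
\end{equation}

For $s=1$ and $p<p(n,1)$ the picture is complete. Giga and Kohn \cite{GK} classified the self-similar solutions satisfying \eqref{typeI}. Merle and Zaag \cite{MZ1,MZ2} proved that every solution satisfying \eqref{typeI} depends only on time. Quittner \cite{Q1} excluded positive entire solutions, which by \cite{PQS} makes \eqref{typeI} automatic when $u\ge0$.

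For $0<s<1$, two parts of this picture are known. Guo, Ouyang and Xie \cite{GOX} proved that nonnegative entire solutions vanish when $n\ge2$ and $p<p(n,s)$; Quittner \cite{Q2} had treated $s=\frac12$. Sire, Wei, Wu and Ye \cite{SWWY} showed, for $p\le p(n,s)$, that a solution satisfying \eqref{typeI} equals $\pm\kappa(-t)^{-\beta}$ if it is self-similar and nonzero, or if
\begin{equation}\label{extra}
 \limsup_{t\uparrow0}(-t)^\beta|u(0,t)|>0 .
\end{equation}
These results do not classify ancient solutions for which \eqref{extra} fails, such as $\kappa(T-t)^{-\beta}$ with $T>0$. For $s>1$, differential inequalities involving $H^s$ were studied by Taliaferro \cite{T}, but we know of no Liouville theorem covering the subcritical range.

Our main result is the following classification.

\begin{theorem}\label{thm1}
Let $n\ge1$, $0<s\le2$ and $1<p<p(n,s)$. If $u$ is a nonnegative solution of \eqref{eq}, then either $u\equiv0$ or
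\[
 u(x,t)=\kappa(T-t)^{-\beta}\qquad\text{for some }T\ge0 .
\]
In particular, every nonnegative entire solution is zero.
\end{theorem}

The last assertion, for $n\ge2$ and $s<1$, is \cite[Theorem~1.1]{GOX}. Theorem~\ref{thm1} follows from two results. The first allows sign changes and the critical exponent, and removes \eqref{extra} from the theorem of \cite{SWWY}.

\begin{theorem}\label{thm2}
Let $n\ge1$, $0<s\le2$, $p>1$ and $(n-2s)p\le n+2s$. If $u$ solves \eqref{eq} and satisfies \eqref{typeI}, then either $u\equiv0$ or $u=\pm\kappa(T-t)^{-\beta}$ for some $T\ge0$.
\end{theorem}

The second is an a priori estimate. To state it, let
\[
 K(x,t)=\frac{t^{s-1}}{\Gamma(s)}G_t(x)\mathbf 1_{\{t>0\}},\qquad
 \dpar\bigl((x,t),(y,\tau)\bigr)=\max\{|x-y|,|t-\tau|^{1/2}\}.
\]

\begin{proposition}\label{prop:universal}
Let $n\ge1$, $0<s\le2$ and $1<p<p(n,s)$. Let $f\ge0$ be measurable on $\R^{n+1}$ and $u=K*f$. If $u$ is locally bounded and $f=u^p$ in an open set $\Omega\subsetneq\R^{n+1}$, then
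\[
 u(P)\le C(n,s,p)\,\dpar(P,\Omega^c)^{-2\beta}\qquad\text{for all }P\in\Omega .
\]
\end{proposition}

\begin{remark}
If $s\in\{1,2\}$ and $u\ge0$, then \eqref{tail} is automatic. Indeed, testing with a high power of a cutoff bounds $\int u^p$ on all cylinders of a fixed small size whose doubles lie in the domain. Thus Theorem~\ref{thm1} applies to all nonnegative classical solutions of the parabolic Lane--Emden system
\[
 u_t-\Delta u=v,\qquad v_t-\Delta v=u^p,\qquad p>1,\quad (n-4)p<n+4 .
\]
\end{remark}

\begin{remark}
Theorem~\ref{thm1} fails at $p=p(n,s)$, because a multiple of $(1+|x|^2)^{s-n/2}$ is a stationary solution. Some upper bound on $s$ is also necessary. Following Kozlov \cite{Ko}, Astashova \cite{As} found, for $s=12$ and some $p>1$, solutions $(-t)^{-\beta}h(\log(-t))$ of $\partial_t^su=u^p$ with $h$ positive, periodic and nonconstant. These contradict the conclusions of both theorems for $n\le24$. We do not know whether $2$ is the largest admissible order, nor whether the statement on entire solutions holds for all $s>2$. Our proof needs $s\le2$ in the sign conditions \eqref{sine} and \eqref{imag}.
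\end{remark}

To exclude bounded entire solutions we follow the level-set scheme of \cite{GOX}: a large value of $u$ costs a definite amount of dissipation, while the dissipation is controlled by $\int u^{p+1}$. The local energy inequality of \cite{GOX} uses an extension problem for $s<1$. We replace it by a commutator estimate for $K$, whose error terms are controlled by the maximal function argument of Hedberg and Adams \cite{He,Ad}. For Theorem~\ref{thm2} we follow the strategy of Merle and Zaag: linearize at $\kappa$ in similarity variables, and move the center to produce blow-up. The difficulty is that the equation has infinite memory. A Paley--Wiener factorization reduces it, up to quadratic errors, to ordinary differential equations for the Hermite modes, and a compactness argument replaces the energy criterion for blow-up.

Section~\ref{sec:prelim} collects the integral representation and the compactness tools. Section~\ref{sec:bounded} treats bounded entire solutions, and Section~\ref{sec:universal} proves Proposition~\ref{prop:universal}. Section~\ref{sec:class} proves Theorems~\ref{thm2} and~\ref{thm1}.

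\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
\begin{itemize}
\item We write $F(u)=|u|^{p-1}u$, $\alpha=2\beta$ and $\mu=2\alpha+2s-n$. Then $p\alpha=\alpha+2s$. The hypothesis on $p$ is $\mu>0$ in Theorem~\ref{thm1} and $\mu\ge0$ in Theorem~\ref{thm2}.
\item $Q_R(P)$ is the open $\dpar$-ball of radius $R$ about $P$, and $Q_R=Q_R(0)$. To \emph{rescale at $(x_0,t_0)$ by $\lambda$} is to replace $u$ by $\lambda^\alpha u(x_0+\lambda x,t_0+\lambda^2t)$. This preserves the equation $u=K*F(u)$.
\item $\zeta$ is a smooth nondecreasing function with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$.
\item With $\widetilde K=t^{s-1}G_{2t}(x)\mathbf 1_{\{t>0\}}$, direct differentiation gives
\begin{equation}\label{kernel}
 K+\sqrt t\,|\nabla K|+(t+|x|^2)|\partial_tK|\le C\widetilde K\qquad(t>0).
\end{equation}
\end{itemize}
Unless stated otherwise, constants depend only on $n,s,p$.

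We first pass to the integral equation.

\begin{lemma}[Integral representation]\label{lem:rep}
Let $u$ be a solution of \eqref{eq} that is nonnegative or satisfies \eqref{typeI}. Then $u=K*F(u)$ at every point, and the integral converges absolutely.
\end{lemma}

\begin{proof}
Fix $P=(x,t)$ and $P'=(x,t')$ with $t<t'<0$. Put $m(r)=S_ru(P)$ and $m_F(r)=S_rF(u)(P)$. For smooth $\psi$ vanishing near $(-\infty,0]$, let
\[
 I^a\psi(r)=\frac1{\Gamma(a)}\int_0^r(r-\varrho)^{a-1}\psi(\varrho)\dd\varrho,\qquad D^s\psi=I^{3-s}\psi'''.
\]
Integrating by parts, and reading $1/\Gamma(-s)=0$ for $s=1,2$, we have
\begin{equation}\label{far}
 D^s\psi(r)=\frac1{\Gamma(-s)}\int(r-\varrho)^{-1-s}\psi(\varrho)\dd\varrho\qquad\text{for }r>\sup\operatorname{supp}\psi .
\end{equation}
Likewise $(H^*)^s\phi=\Gamma(-s)^{-1}\int_0^\infty r^{-1-s}S_r^*\phi\dd r$ at times earlier than the support of $\phi$.

Step 1. We claim that
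\begin{equation}\label{oned}
 \int_0^\infty m\,D^s\psi\dd r=\int_0^\infty m_F\,\psi\dd r\qquad\text{for }\psi\in C_c^\infty(0,\infty).
\end{equation}
Let $g_P(y,\tau)=G_{t-\tau}(x-y)$ and $\phi=\psi(t-\tau)g_P$. Since $H^*g_P=0$ and $S_r^*g_P=g_P$ for $\tau+r<t$, we have $(H^*)^s\phi=(D^s\psi)(t-\tau)g_P$. The test functions $\phi_\Lambda=(1-\zeta(|y|/\Lambda))\phi$ satisfy $|\phi_\Lambda|+|(H^*)^3\phi_\Lambda|\le C_\psi g_{P'}$, uniformly in $\Lambda\ge1$. Using \eqref{adjoint} for bounded $t-\tau$, and the formula after \eqref{far} otherwise, we get
\[
 |(H^*)^s\phi_\Lambda|\le C_\psi(1+t-\tau)^{-1-s}g_{P'}\mathbf 1_{\{\tau<t\}} .
\]
This is integrable against $|u|$ by \eqref{tail}. If $u\ge0$, taking $\psi\ge0$ and using Fatou's lemma shows that $m_F$ is locally integrable. In both cases \eqref{oned} follows by dominated convergence.

Step 2. We claim that
\begin{equation}\label{decay}
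 R^s\int_R^\infty|m|\,r^{-1-s}\dd r\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
This is clear under \eqref{typeI}, so let $u\ge0$. Take $\psi=\zeta^qr^{-1-s}$, where $q\ge3p'$ is an integer and $p'=p/(p-1)$. Then $|D^s\psi|\le C\zeta^{q-3}r^{-1-s}$. For $r\le4$ this follows from the monotonicity of $\zeta$. For $r\ge4$, split $\psi(\varrho)$ with the cutoff $\zeta(2\varrho/r)$, and use the definition of $D^s$ on one piece and \eqref{far} on the other. The same argument bounds $D^s[(1-\zeta(\cdot/\Lambda))\psi]$ by $C(1+r)^{-1-s}$, uniformly in $\Lambda\ge2$. By \eqref{tail} and monotone convergence, \eqref{oned} therefore holds for $\psi_R=\psi(\cdot/R)$, with both sides finite.

Now $m_F\ge m^p$ by Jensen's inequality, and $|D^s\psi|\le C\psi^{1/p}(1+r)^{-(1+s)/p'}$. Hence
\[
 \int m^p\psi_R\le CR^{-s}R^{1/p'}\Bigl(\int m^p\psi_R\Bigr)^{1/p}.
\]
Thus $R^{-1}\int m^p\psi_R\le CR^{-sp'}$. H\"older's inequality gives $R^{-1}\int m\psi_R\le CR^{-\beta}$, which proves \eqref{decay}.

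Step 3. Take $0\le\theta\in C_c^\infty(1,2)$ with integral one, and let $\theta_\eps=\eps^{-1}\theta(\cdot/\eps)$. Use \eqref{oned} with $\psi=(1-\zeta(\cdot/R))I^s\theta_\eps$ and $R>8\eps$. The function $D^s\psi-\theta_\eps$ vanishes for $r<R/2$, and is $O(R^sr^{-1-s})$ for $r\ge R/2$. This follows from the definition of $D^s$ when $r\le2R$, and from \eqref{far} when $r>2R$. Letting $R\to\infty$ and using \eqref{decay}, we obtain
\[
 \int m\,\theta_\eps=\int m_F\,I^s\theta_\eps .
\]
As $\eps\to0$, the left side tends to $u(P)$, by continuity and \eqref{tail} at $P'$. Also $0\le I^s\theta_\eps\le Cr^{s-1}$ and $I^s\theta_\eps\to r^{s-1}/\Gamma(s)$. The function $r^{s-1}m_F$ is integrable, by Fatou's lemma if $u\ge0$ and directly under \eqref{typeI}. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}[Stationary solutions]\label{lem:elliptic}
If $\mu>0$, then every bounded, continuous, time-independent solution $v\ge0$ of $v=K*v^p$ is zero.
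\end{lemma}

\begin{proof}
If $n\le2s$, then $\int K(x,t)\dd t=\infty$ for all $x$, so $v=0$. If $n>2s$, this integral equals $c|x|^{2s-n}$. By \cite[Theorem~1.4]{Li}, the equation $v=|x|^{2s-n}*v^p$ has no positive locally bounded solution when $0<2s<n$ and $1<p<p(n,s)$.
\end{proof}

\begin{lemma}[Lipschitz bound]\label{lem:lip}
Suppose that $u=K*F(u)$ and $|u|+\widetilde K*|u|^p\le B$ in $\{t<t_0\}$. Then $u$ is Lipschitz in $(x,t)$ there, with a constant depending only on $n,s,p,B$.
\end{lemma}

\begin{proof}
Write $K=K'+K''$ with $K''=\zeta(t/\delta)K$, where $\delta$ is so small that $pB^{p-1}\|K'\|_{L^1}\le\frac12$. By \eqref{kernel}, $K''*F(u)$ is Lipschitz. For a translation $h$ with nonpositive time component, we get
$\sup|u(\cdot+h)-u|\le\frac12\sup|u(\cdot+h)-u|+C_B|h|$.
\end{proof}

The next lemma uses a comparison of kernels at different times, as in the proof of \cite[Proposition~1.3]{GOX}.

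\begin{lemma}[Compactness]\label{lem:compact}
Let $u_j=K*f_j$ with $f_j\ge0$ on $\R^{n+1}$. Suppose that $f_j=u_j^p$ and $u_j\le B$ in $Q_j$. Then a subsequence converges locally uniformly to a continuous function $v$ with $0\le v\le B$ and $v=K*v^p$ in $\R^{n+1}$.
\end{lemma}

\begin{proof}
Let $E_\Lambda=\{|x|<\Lambda,\ 2\Lambda^2<t<3\Lambda^2\}$. We claim that
\begin{equation}\label{compare}
 K(P-P')\le CK(P''-P')\qquad\text{for }P\in Q_\Lambda,\ P'\notin Q_{2\Lambda},\ P''\in E_\Lambda .
\end{equation}
We may assume $\Lambda=1$ and $P-P'=(\xi,r)$ with $r>0$. Write $P''-P=(b,\delta)$, so that $|b|<2$ and $1<\delta<4$. Since
\[
 \frac{|\xi+b|^2}{r+\delta}\le\frac{|\xi|^2}{r+\delta/2}+\frac{2|b|^2}{\delta},
\]
the quotient of the two kernels is bounded for $r\ge1$. If $r<1$, then $|\xi|\ge1$, and the quotient is at most $Cr^{-n/2-1}e^{-1/(12r)}$. This proves \eqref{compare}.

For $j>3\Lambda$ we have $B\ge u_j(0,4\Lambda^2)\ge c\Lambda^{2s}\inf_{E_\Lambda}u_j^p$. Together with \eqref{compare}, this gives
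\[
 0\le u_j-K*(u_j^p\mathbf 1_{Q_{2\Lambda}})\le C\inf_{E_\Lambda}u_j\le C(B\Lambda^{-2s})^{1/p}\qquad\text{in }Q_\Lambda .
\]
For fixed $\Lambda$ the convolutions are equicontinuous on compact sets, because $K\in L^1_{\rm loc}$. A diagonal subsequence of $u_j$ therefore converges locally uniformly to a continuous $v$ satisfying the same inequality. Let $\Lambda\to\infty$.
\end{proof}

Finally we recall the doubling lemma of Pol\'a\v cik, Quittner and Souplet; see \cite{PQS}. When $u(P)>0$, we write $\ell(P)=u(P)^{-1/\alpha}$.

\begin{lemma}[Doubling]\label{lem:doubling}
Let $u(P)>0$, and let $u\ge0$ be bounded on $Q_{2j\ell(P)}(P)$. Then there is a point $Z$ with $u(Z)\ge u(P)$ such that $Q_{j\ell(Z)}(Z)\subset Q_{2j\ell(P)}(P)$ and $u\le2^\alpha u(Z)$ in $Q_{j\ell(Z)}(Z)$.
\end{lemma}

\begin{proof}
Start at $Z=P$. Whenever the last inequality fails, move $Z$ to a point where it fails. Each move more than halves $\ell(Z)$. So all the cylinders stay in $Q_{2j\ell(P)}(P)$, and the process stops because $u$ is bounded there.
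\end{proof}

\section{Nonexistence of bounded entire solutions}\label{sec:bounded}

Throughout this section $\mu>0$, and $u\ge0$ is a bounded continuous solution of $u=K*f$, $f=u^p$, in $\R^{n+1}$. The constants do not depend on $u$.

\begin{lemma}\label{lem:morrey}
For all $P$ and all $\ell>0$, we have $\fint_{Q_\ell(P)}f\le C\ell^{-p\alpha}$.
\end{lemma}

\begin{proof}
By rescaling, take $\ell=1$. Let $a=\sup_P\int_{Q_1(P)}f<\infty$. Since $u\ge c\int_{Q_1(P)}f$ on $Q_1(P+(0,3))$, we have $a\ge ca^p$, so $a\le C$.
\end{proof}

If $2s\ge n+2$, then $p\alpha>n+2$, and letting $\ell\to\infty$ gives $u\equiv0$. We assume from now on that $2s<n+2$. Set
\[
 J(P)=\dpar(P,0)^{2s-n-2},\qquad A(R)=\sup_{P}\int_{Q_R(P)}u^{p+1}<\infty .
\]
Note that $\widetilde K\le CJ$. Let $\mathcal M_Rf(P)=\sup_{\ell\le R}\fint_{Q_\ell(P)}f$. Lemma~\ref{lem:morrey} gives
\begin{align*}
 J*f(P)&=c\int_0^\infty\ell^{2s-1}\fint_{Q_\ell(P)}f\dd\ell\\
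 &\le C\int_0^R\ell^{2s-1}\min\{\mathcal M_Rf(P),\ell^{-p\alpha}\}\dd\ell+CR^{-\alpha}
 \le C\,\mathcal M_Rf(P)^{1/p}+CR^{-\alpha}.
\end{align*}
In particular $J*f$ is bounded, so $u$ and $f$ are Lipschitz by Lemma~\ref{lem:lip}. The maximal theorem in $L^{(p+1)/p}$ and Lemma~\ref{lem:morrey} then yield
\begin{equation}\label{hedberg}
 \int_{Q_{3R}(P)}f\,(J*f)\le C\bigl(A(R)+R^{2-\mu}\bigr).
\end{equation}

We now define the dissipation. Let $(\xi,\omega)$ be the variables dual to $(x,t)$ under the unitary Fourier transform. Write $z=|\xi|^2+i\omega=|z|e^{i\vartheta}$ with $|\vartheta|\le\pi/2$. For a compactly supported Lipschitz function $g$, put
\[
 \cD(g)=\int\omega\sin(s\vartheta)\,|z|^{-s}|\widehat g|^2\dd\xi\dd\omega .
\]
The integral converges absolutely, since $|z|^{-s}$ is locally integrable and $g\in H^1$. For $0<s\le2$, concavity of the sine on $[0,\pi]$ gives $\sin(s\vartheta)\ge\frac s2\sin2\vartheta$ when $0\le\vartheta\le\pi/2$. If $s<2$, we also have $\sin(s\vartheta)\ge c\sin\vartheta$ there. Thus
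\begin{equation}\label{sine}
 \omega\sin(s\vartheta)|z|^{-s}\ge c\,\frac{\omega^2|\xi|^2}{|z|^{s+2}}+c\,(2-s)\frac{\omega^2}{|z|^{s+1}} .
\end{equation}
Let $\Phi_\ell(x,t)=\ell^{-n-2}\Phi_1(x/\ell,t/\ell^2)$ be the Schwartz kernel with symbol $e^{-\ell^4|z|^2}$, and define
\[
 e_g=\int_0^\infty\ell^{2s+1}\Bigl(\ell^2|\nabla_x\partial_t\Phi_\ell*g|^2+(2-s)|\partial_t\Phi_\ell*g|^2\Bigr)\dd\ell .
\]
By Plancherel's theorem and \eqref{sine},
\begin{equation}\label{density}
 \int_{\R^{n+1}}e_g\le C\,\cD(g).
\end{equation}
Fix $\phi_0\in C_c^\infty(Q_3)$ with $0\le\phi_0\le1$ and $\phi_0=1$ on $Q_2$. Let $\phi_{R,P}$ be the corresponding cutoff for $Q_{3R}(P)$, and set $D(R)=\sup_P\cD(\phi_{R,P}f)$.

\begin{lemma}[Dissipation estimate]\label{lem:diss}
For every $R>0$, we have $D(R)\le CR^{-2}A(R)+CR^{-\mu}$.
\end{lemma}

\begin{proof}
Let $\phi$ be one of the cutoffs of radius $R$. Put $g=\phi f$, $h_i=f\partial_{x_i}\phi$ and $W=A(R)+R^{2-\mu}$. We have $|z|^{-s}=c\int_0^\infty\ell^{2s-1}e^{-\ell^4|z|^2}\dd\ell$ and $\int_0^\infty\ell^{2s-1}|\Phi_\ell|\dd\ell\le CJ$. Hence \eqref{hedberg} gives
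\begin{equation}\label{hi}
 \int|z|^{-s}|\widehat{h_i}|^2\le C\int|h_i|\,(J*|h_i|)\le CR^{-2}W .
\end{equation}

For $P=(x,t)$ and $P'=(x',t')$, let $\rho(P,P')=\phi(P)-\phi(P')-(x-x')\cdot\nabla\phi(P')$. Then
\begin{equation}\label{commutator}
 \phi u=K*g+\sum_i(x_iK)*h_i+E,\qquad E(P)=\int K(P-P')\rho(P,P')f(P')\dd P'.
\end{equation}
Here $|\rho|\le CR^{-2}\dpar(P,P')^2$ and $|\partial_t\rho|\le CR^{-2}$. For $x\ne x'$ the integrand is smooth in $t$. So \eqref{kernel} and Fubini's theorem give $|\partial_tE|\le CR^{-2}J*f$, and hence $|\int g\,\partial_tE|\le CR^{-2}W$. Since $f=u^p$, we also have
\[
 \Bigl|\int g\,\partial_t(\phi u)\Bigr|=\frac{p-1}{p+1}\Bigl|\int\phi\,\phi_t\,u^{p+1}\Bigr|\le CR^{-2}W .
\]

The kernels $K$ and $x_iK$ have symbols $z^{-s}$ and $-2\sqrt{-1}\,s\,\xi_iz^{-s-1}$. Plancherel's theorem applies after replacing $K$ by $e^{-\eps t}K$, and dominated convergence allows $\eps\to0$. It gives $\int g\,\partial_t(K*g)=\cD(g)$ and, by \eqref{sine} and \eqref{hi},
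\[
 \Bigl|\int g\,\partial_t\bigl((x_iK)*h_i\bigr)\Bigr|
 \le2s\int\frac{|\omega||\xi|}{|z|^{s+1}}|\widehat g||\widehat{h_i}|
 \le C\,\cD(g)^{1/2}(R^{-2}W)^{1/2}.
\]
Now differentiate \eqref{commutator} in $t$, integrate against $g$, and use Young's inequality.
\end{proof}

The remainder of this section adapts \cite[Section~3]{GOX} to the density $e_g$.

\begin{lemma}\label{lem:cost}
There are $L\ge1$ and $c>0$ with the following property. If $u(P)>0$, $0\le g\le f$, and $g=f$ in $Q_{L\ell(P)}(P)$, then
\[
 \int_{Q_{L\ell(P)}(P)}e_g\ge c\,\ell(P)^{-\mu}.
\]
\end{lemma}

\begin{proof}
Step 1. We claim that there is an integer $j=j(n,s,p)$ such that $\int_{Q_j}e_g\ge1/j$ whenever $u(0)=1$, $0\le g\le f$, and both $u\le2^\alpha$ and $g=f$ hold in $Q_j$.

Otherwise there are counterexamples $u_j,g_j$ for every $j$. By Lemma~\ref{lem:compact}, a subsequence of $u_j$ converges locally uniformly to a bounded solution $v$ with $v(0)=1$. By Lemma~\ref{lem:morrey}, the integrals of $g_j$ over unit cylinders are uniformly bounded. Hence all derivatives of $\Phi_\ell*g_j$ converge pointwise to those of $\Phi_\ell*v^p$. Fatou's lemma gives $e_{v^p}=0$ almost everywhere. Letting $\ell\to0$, we find
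\[
 \nabla_x\partial_t(v^p)=0,\qquad(2-s)\,\partial_t(v^p)=0
\]
in distributions. If $s<2$, then $v$ is stationary. If $s=2$, then $v^p=a(x)+b(t)\ge b(t)-\inf b$. Since $p\alpha>4$, Lemma~\ref{lem:morrey} gives $\int_{-\ell^2}^{\ell^2}(b-\inf b)\le C\ell^{2-p\alpha}\to0$ as $\ell\to\infty$, and again $v$ is stationary. This contradicts Lemma~\ref{lem:elliptic}.

Step 2. Let $L=2j$, and let $Z$ be given by Lemma~\ref{lem:doubling}. Rescale at $Z$ by $\lambda=\ell(Z)$, with $g$ scaled like $f$. This multiplies the integral of $e_g$ over corresponding sets by $\lambda^{2p\alpha-2s-n}=\lambda^\mu$. Step~1 therefore gives
\[
 \int_{Q_{L\ell(P)}(P)}e_g\ge\int_{Q_{j\ell(Z)}(Z)}e_g\ge j^{-1}\ell(Z)^{-\mu}\ge j^{-1}\ell(P)^{-\mu}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
Under the assumptions of this section, $u\equiv0$.
\end{proposition}

\begin{proof}
Fix $P_0$ and $R$, and let $g=\phi_{R,P_0}f$. Let $h\ge(L/R)^\alpha$ and $\ell=h^{-1/\alpha}$. Choose a maximal $2L\ell$-separated subset $\{P_1,\dots,P_k\}$ of $\{u>h\}\cap Q_R(P_0)$. The cylinders $Q_{L\ell}(P_i)$ are disjoint and lie in $Q_{2R}(P_0)$, where $g=f$. Since $\ell(P_i)<\ell$, Lemma~\ref{lem:cost} and \eqref{density} give $k\ell^{-\mu}\le CD(R)$. The doubled cylinders cover the level set, so
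\[
 |\{u>h\}\cap Q_R(P_0)|\le CD(R)\ell^{n+2+\mu}=CD(R)h^{-p-1-2/\alpha}.
\]
Multiply by $h^p$ and integrate over $h\ge(\Lambda/R)^\alpha$, where $\Lambda\ge L$. Bounding the lower levels trivially, we obtain
\[
 A(R)\le C\Lambda^{\alpha(p+1)}R^{2-\mu}+C\Lambda^{-2}R^2D(R).
\]
Insert this in Lemma~\ref{lem:diss} and fix $\Lambda$ large. Since $D(R)$ is finite, we conclude that $D(R)\le CR^{-\mu}$. If $u(P)>0$, then Lemma~\ref{lem:cost} and \eqref{density} give $D(R)\ge c\,\ell(P)^{-\mu}$ for all large $R$. This is impossible because $\mu>0$.
\end{proof}

\section{Proof of the a priori estimate}\label{sec:universal}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
If the estimate fails, then for each $j$ there are $u_j,f_j,\Omega_j$ as in the statement and $P_j\in\Omega_j$ with $\dpar(P_j,\Omega_j^c)>2j\,u_j(P_j)^{-1/\alpha}$. Let $Z_j$ be given by Lemma~\ref{lem:doubling}, and rescale $u_j$ at $Z_j$ by $u_j(Z_j)^{-1/\alpha}$. The rescaled functions equal $1$ at the origin and satisfy the hypotheses of Lemma~\ref{lem:compact} with $B=2^\alpha$. A subsequence converges to a bounded solution $v\ge0$ of $v=K*v^p$ in $\R^{n+1}$ with $v(0)=1$. This contradicts Proposition~\ref{prop:bounded}.
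\end{proof}

\section{Proof of the classification theorems}\label{sec:class}

In this section $\mu\ge0$, and constants may also depend on the number $M$ in \eqref{typeI}. We may assume $M\ge\kappa$. Introduce the similarity variables
\[
 w(y,\tau)=e^{-\beta\tau}u(e^{-\tau/2}y,-e^{-\tau}),\qquad(y,\tau)\in\R^n\times\R .
\]
Let $\dd\gamma=G_1(y)\dd y$ and $\cL=-\Delta+\frac12y\cdot\nabla$. We write $\|\cdot\|_q$ for the norm of $L^q(\gamma)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\gamma)$. The eigenspace $\mathcal H_m$ of $\cL$ for the eigenvalue $m/2$ is spanned by the Hermite polynomials of degree $m$. For a function of $y$, the subscript $m$ denotes its orthogonal projection onto $\mathcal H_m$. For $b\in L^1(0,\infty)$, set
\[
 (b\star v)(\tau)=\int_0^\infty b(\sigma)e^{-\sigma\cL}v(\tau-\sigma)\dd\sigma,\qquad
 \hat b(z)=\int_0^\infty b(\sigma)e^{-\sigma z}\dd\sigma\quad(\re z\ge0).
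\]
By Mehler's formula $e^{-\sigma\cL}v(y)=(G_{1-e^{-\sigma}}*v)(e^{-\sigma/2}y)$, the equation $u=K*F(u)$ becomes
\begin{equation}\label{weq}
 w=k\star F(w),\qquad k(\sigma)=\frac{e^{-\beta\sigma}(1-e^{-\sigma})^{s-1}}{\Gamma(s)},\qquad
 \hat k(z)=\frac{\Gamma(z+\beta)}{\Gamma(z+\beta+s)} .
\end{equation}
Note that $\hat k(0)\kappa^{p-1}=1$ and $\hat k(1)F'(\kappa)=1$. For $\re z\ge0$ and $\im z>0$, Gauss's product formula gives
\[
 -\arg\hat k(z)=\sum_{j\ge0}\bigl[\arg(z+\beta+j)-\arg(z+\beta+s+j)\bigr].
\]
The sum is positive and increases with $s$. At $s=2$ it equals $\arg(z+\beta)+\arg(z+\beta+1)<\pi$. Hence
\begin{equation}\label{imag}
 \im z\cdot\im\hat k(z)<0\qquad\text{whenever }\re z\ge0,\ \im z\ne0 .
\end{equation}

Let $\cW$ be the set of continuous solutions of \eqref{weq} on $\R^n\times\R$ with $|w|\le M$. Lemma~\ref{lem:lip} and rescaling give $|\nabla u|\le C(-t)^{-\beta-1/2}$ and $|u_t|\le C(-t)^{-\beta-1}$. Thus
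\begin{equation}\label{wlip}
 |\nabla w|\le C,\qquad|w_\tau|\le C(1+|y|)\qquad\text{for }w\in\cW .
\end{equation}
So $\cW$ is compact for locally uniform convergence. It is invariant under $w\mapsto-w$, under translations in $\tau$, and under the maps $w\mapsto w(y+x_0e^{\tau/2},\tau)$, which translate $u$ in space.

Write $[v]_{q,\tau}=\sup_{\sigma\le\tau}\|v(\sigma)\|_q$. The following lemma is a version of the delayed smoothing estimate of Herrero and Vel\'azquez \cite{HV}.

\begin{lemma}\label{lem:hyper}
Let $h$ be the difference of two solutions of \eqref{weq} on $\R^n\times(-\infty,\tau_0]$, both bounded by $B$. Then $[h]_{q,\tau}\le C_{q,B}[h]_{2,\tau}$ for $2\le q<\infty$ and $\tau\le\tau_0$. If $h$ vanishes for all sufficiently negative $\tau$, then $h\equiv0$.
\end{lemma}

\begin{proof}
We have $|h|\le\Lambda k\star|h|$ with $\Lambda=pB^{p-1}$. Choose $\delta>0$ with $\Lambda\int_0^\delta k\le\frac12$. By Nelson's theorem \cite{Ne}, $e^{-\sigma\cL}$ is a contraction from $L^{r}(\gamma)$ to $L^q(\gamma)$ when $r>1$ and $q-1\le e^\sigma(r-1)$. Hence
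\[
 [h]_{q,\tau}\le\tfrac12[h]_{q,\tau}+\Lambda\hat k(0)[h]_{r,\tau}\qquad\text{for }r-1=e^{-\delta}(q-1).
\]
Finitely many iterations prove the estimate. If $h=0$ up to time $\tau_1$, then the supremum of $|h|$ up to time $\min\{\tau_1+\delta,\tau_0\}$ is at most half of itself. This proves the last assertion.
\end{proof}

For $0<s<1$, the next lemma is \cite[Theorem~1.1]{SWWY}, and the idea of expanding the Giga--Kohn identity in Hermite polynomials is due to that paper. We give a proof valid for every $s$.

\begin{lemma}[Self-similar solutions]\label{lem:selfsim}
If $w\in\cW$ is independent of $\tau$, then $w\in\{0,\pm\kappa\}$.
\end{lemma}

\begin{proof}
Let $f=F(w)$. Then $f_m=\nu_mw_m$ with $\nu_m=1/\hat k(m/2)$. Writing $\lambda=m/2$, we have
\[
 \frac{\nu_{m+2}}{\nu_m}=\frac{\lambda+p\beta}{\lambda+\beta},\qquad
 p\nu_m-\nu_{m+2}=(p-1)\frac{\lambda\nu_m}{\lambda+\beta}.
\]
Both $w$ and $f$ are Lipschitz, and $pf\,y\cdot\nabla w=w\,y\cdot\nabla f$. Since $y\cdot\nabla=2(\cL+\Delta)$, we have $(y\cdot\nabla w)_m=mw_m+2\Delta w_{m+2}$, and likewise for $f$. Parseval's identity gives
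\begin{equation}\label{poho}
 \sum_{m\ge1}\lambda\nu_m\Bigl(\|w_m\|^2+\frac{\langle w_m,\Delta w_{m+2}\rangle}{\lambda+\beta}\Bigr)=0 .
\end{equation}
The adjoint of $\partial_i$ in $L^2(\gamma)$ is $\partial_i^*=-\partial_i+y_i/2$. The relations $[\partial_i,\partial_j^*]=\delta_{ij}/2$ give
\[
 \Delta^*\Delta=\cL\Bigl(\cL+\frac n2-1\Bigr)+\sum_{i<j}(\partial_i^*\partial_j-\partial_j^*\partial_i)^2 .
\]
The operators in the last sum are squares of skew-symmetric operators. Therefore $\|\Delta w_{m+2}\|^2\le(\lambda+1)(\lambda+n/2)\|w_{m+2}\|^2$.

Put $b_m=(\lambda\nu_m)^{1/2}\|w_m\|$, so that $\sum b_m^2=\int\nabla w\cdot\nabla f\dd\gamma<\infty$. Then \eqref{poho} implies
\[
 \sum_{m\ge1}b_m^2\le\sum_{m\ge1}\theta_mb_mb_{m+2},\qquad
 \theta_m^2=\frac{\lambda(\lambda+n/2)}{(\lambda+\beta)(\lambda+\beta+s)} .
\]
The denominator exceeds the numerator by $\lambda\mu/2+\beta(\beta+s)>0$. Thus every $\theta_m<1$, which forces $b_m=0$ for all $m\ge1$. So $w$ is constant, and $w=\hat k(0)F(w)$.
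\end{proof}

\begin{lemma}[Backward limit]\label{lem:limit}
Let $w\in\cW$ be nonzero. As $\tau\to-\infty$, $w(\tau)$ converges in $L^2(\gamma)$ to $\kappa$ or to $-\kappa$.
\end{lemma}

\begin{proof}
Let $f=F(w)$ and $g=\chi f$, where $\chi(\tau)=1-\zeta(|\tau|/R)$ and $R\ge1$. By \eqref{wlip}, $\|g_\tau\|\le C$. Since $\int\sigma k(\sigma)\dd\sigma<\infty$, we have $\|\chi w-k\star g\|\le C/R$. Moreover,
\[
 \int\langle g_\tau,\chi w\rangle\dd\tau=-\frac{p-1}{p+1}\int\chi\chi'\|w\|_{p+1}^{p+1}\dd\tau=O(1).
\]
As $g$ is supported in $|\tau|\le R$, it follows that $-\int\langle g_\tau,k\star g\rangle\dd\tau\le C$. If $\mathcal F$ denotes the Fourier transform in $\tau$, this reads
\[
 \sum_m\int\Bigl(-\omega\im\hat k\bigl(\tfrac m2+i\omega\bigr)\Bigr)\|\mathcal Fg_m(\omega)\|^2\dd\omega\le C .
\]
By \eqref{imag}, the weights are positive for $\omega\ne0$. Take a Schwartz function $\psi$ with $\mathcal F\psi\in C_c^\infty(\R\setminus\{0\})$. Then $\int\|\psi*g_m\|^2\dd\tau$ is bounded independently of $R$. Letting $R\to\infty$ gives $\int\|\psi*f_m\|^2\dd\tau<\infty$.

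Let $\bar w\in\cW$ be a limit of translates $w(\cdot,\cdot+\tau_j)$ with $\tau_j\to-\infty$. Then $\psi*F(\bar w)_m=0$ for all such $\psi$. So the bounded function $F(\bar w)_m$ has Fourier transform supported at the origin, and is constant in $\tau$. By Lemma~\ref{lem:selfsim}, $\bar w\in\{0,\pm\kappa\}$. Since $w(\tau)$ is continuous in $L^2(\gamma)$, it converges to one of these three values.

Suppose the limit is $0$. By \eqref{weq} and Lemma~\ref{lem:hyper}, $[w]_{2,\tau}\le C[w]_{2p,\tau}^p\le C[w]_{2,\tau}^p$. Hence $w=0$ for very negative $\tau$, and then $w\equiv0$, a contradiction.
\end{proof}

We now linearize at $\kappa$. For any $w\in\cW$, put
\[
 v=w-\kappa,\qquad N=F(w)-F(\kappa)-F'(\kappa)v,\qquad\eps(\tau)=[v]_{2,\tau}.
\]
The function $\eps$ is continuous and nondecreasing. With $c_1=F''(\kappa)/2>0$, we have $|N|\le Cv^2$ and $|N-c_1v^2|\le C|v|^3$. Lemma~\ref{lem:hyper} then gives
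\begin{equation}\label{quadratic}
 \|v\|_4\le C\eps,\qquad\|N\|\le C\eps^2,\qquad\|N-c_1v^2\|\le C\eps^3 .
\end{equation}
With $\tilde k=k/\hat k(1)$, equation \eqref{weq} becomes
\begin{equation}\label{veq}
 v-\tilde k\star v=k\star N .
\end{equation}
The next lemma removes the memory from the linear part of this equation.

\begin{lemma}[Reduction to ordinary differential equations]\label{lem:ode}
There are $c_0>0$ and $b\in L^1(0,\infty)$, depending only on $s$ and $p$, such that $V=v-b\star N$ satisfies
\begin{equation}\label{ode}
 V_m'=\Bigl(1-\frac m2\Bigr)V_m+c_0N_m\qquad(m\ge0).
\end{equation}
Moreover, for a constant $C_*=C_*(n,s,p,M)$,
\begin{equation}\label{errors}
 c_0\|N\|+\|v-V\|+\|v-V_0-V_1-V_2\|\le C_*\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Work in the convolution algebra $\mathcal A=\R\delta_0\oplus L^1(0,\infty)$, which acts on bounded functions through $\star$. Let $\mathsf e(\sigma)=e^{-\sigma}$ and $\mathsf d=\delta_0-2\mathsf e$, so that $\hat{\mathsf d}(z)=(z-1)/(z+1)$. If $h\in\mathcal A$ and $\hat h(1)=0$, then $h$ is divisible by $\mathsf d$. Indeed, taking Laplace transforms shows that
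\[
 h=\mathsf d*(h-2\bar h),\qquad\text{where }\bar h(\sigma)=\int_\sigma^\infty e^{\sigma-\sigma'}h(\sigma')\dd\sigma'\in L^1(0,\infty).
\]
In particular $\delta_0-\tilde k=\mathsf d*B$ with $B\in\delta_0+L^1$, and
\[
 \hat B(z)=\frac{z+1}{z-1}\Bigl(1-\frac{\hat k(z)}{\hat k(1)}\Bigr),\qquad\hat B(1)=-\frac{2\hat k'(1)}{\hat k(1)}>0 .
\]
By \eqref{imag} and the strict monotonicity of $\hat k$ on $[0,\infty)$, $\hat B$ has no zero in $\re z\ge0$. The Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS} states that such an element of $\delta_0+L^1$ is invertible in $\mathcal A$.

Let $c_0=2\hat k(1)/\hat B(1)$. The transform of $B^{-1}*k-c_0\mathsf e$ vanishes at $1$, so this function equals $\mathsf d*b$ with $b\in L^1$. Applying $B^{-1}$ to \eqref{veq} gives $\mathsf d\star V=c_0\mathsf e\star N$, that is, $V=\mathsf e\star(2V+c_0N)$. Projecting onto $\mathcal H_m$ and differentiating proves \eqref{ode}.

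For $m\ge3$, boundedness of $V_m$ gives $V_m(\tau)=c_0\int_0^\infty e^{(1-m/2)\sigma}N_m(\tau-\sigma)\dd\sigma$. Hence $\|\sum_{m\ge3}V_m(\tau)\|\le2c_0[N]_{2,\tau}$, and \eqref{errors} follows from \eqref{quadratic}.
\end{proof}

We write $a(\tau)$ for the real number $V_0(\tau)$.

\begin{lemma}[Uniqueness]\label{lem:unique}
If $w\in\cW$ and $\eps(\tau)=O(e^{3\tau/4})$ as $\tau\to-\infty$, then $w=\kappa(1+Te^\tau)^{-\beta}$ for some $T\ge0$.
\end{lemma}

\begin{proof}
Integrate \eqref{ode} for $m\le2$. Since $V_1$ and $V_2$ are $O(e^{3\tau/4})$, their homogeneous parts vanish. By \eqref{errors}, there is $a_0\in\R$ with $\|v-a_0e^\tau\|=O(e^{3\tau/2})$. Let $T=-a_0/(\beta\kappa)$. The function $w^*=\kappa(1+Te^\tau)^{-\beta}$ corresponds to $\kappa(T-t)^{-\beta}$, and solves \eqref{weq} as long as $1+Te^\tau>0$. For very negative $\tau$, the difference $h=w-w^*$ satisfies
\[
 \Theta(\tau):=\sup_{\sigma\le\tau}e^{-3\sigma/2}\|h(\sigma)\|<\infty,\qquad
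 h=\tilde k\star h+k\star(qh),
\]
where $|q|\le C(|v|+|w^*-\kappa|)$. By Lemma~\ref{lem:hyper}, $[q]_{4,\tau}=o(1)$ and $[h]_{4,\tau}\le Ce^{3\tau/2}\Theta(\tau)$. Therefore
\[
 \Theta(\tau)\le\Bigl(\frac{\hat k(3/2)}{\hat k(1)}+o(1)\Bigr)\Theta(\tau)\qquad\text{as }\tau\to-\infty .
\]
Since $\hat k(3/2)<\hat k(1)$, we get $h=0$ for very negative $\tau$. By Lemma~\ref{lem:hyper}, $w=w^*$ as long as $w^*$ is defined. As $w$ is bounded, $T\ge0$.
\end{proof}

Once the mode $a$ is comparable to $\eps$, it remains so until it reaches a fixed size.

\begin{lemma}\label{lem:cone}
Let $0<\delta<1$ and $\eta=\delta^2/(100C_*)$. Suppose that $w\in\cW$ and $0<\delta\eps(\tau_0)\le|a(\tau_0)|<\eta$. Then there is a first time $\tau_1>\tau_0$ with $|a(\tau_1)|=\eta$. On $[\tau_0,\tau_1]$, the function $a$ keeps its sign, and
\[
 \tfrac34|a|\le|a|'\le\tfrac54|a|,\qquad C_*\eps^2\le\tfrac14|a|,\qquad
 \eps(\tau)\le\frac{4\eta}\delta e^{3(\tau-\tau_1)/4}.
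\]
\end{lemma}

\begin{proof}
Consider the maximal interval starting at $\tau_0$ on which $\eps<5|a|/\delta$ and $|a|<\eta$. There $C_*\eps^2\le|a|/4$, and \eqref{ode} gives the bounds on $|a|'$. The function $Y=\|V_1+V_2\|$ satisfies $Y'\le Y/2+|a|/4$ almost everywhere. Hence
\[
 (Y/|a|)'\le\tfrac14-\tfrac14\,Y/|a| .
\]
At $\tau_0$ we have $Y\le\eps+|a|/4\le2|a|/\delta$, so $Y\le2|a|/\delta$ throughout. By \eqref{errors}, $\|v\|\le\frac54|a|+Y\le4|a|/\delta$. Since $|a|$ increases and $\eps(\tau_0)\le|a(\tau_0)|/\delta$, it follows that $\eps\le4|a|/\delta$. Thus the interval ends only when $|a|=\eta$, which happens in finite time. The last estimate follows by integrating $|a|'\ge\frac34|a|$.
\end{proof}

The following lemma takes the place of a blow-up criterion.

\begin{lemma}[Sign of the first mode]\label{lem:sign}
If $w^j\in\cW$ and $0<\eps^j(\tau_j)\to0$, then
\[
 \limsup_{j\to\infty}\frac{a^j(\tau_j)}{\eps^j(\tau_j)}\le0 .
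\]
\end{lemma}

\begin{proof}
Otherwise $a^j(\tau_j)\ge\delta\eps^j(\tau_j)$ along a subsequence, for some $\delta\in(0,1)$. By \eqref{errors}, $a^j(\tau_j)\to0$. Apply Lemma~\ref{lem:cone}, and translate $w^j$ so that $\tau_1=0$. The bound $|a|'\le\frac54|a|$ shows that the translated times $\tau_j$ tend to $-\infty$. A subsequential limit $w\in\cW$ therefore satisfies
\[
 \|v(\tau)\|\le\frac{4\eta}\delta e^{3\tau/4}\quad(\tau\le0),\qquad\int v(y,0)\dd\gamma\ge\frac34\eta .
\]
The first property and Lemma~\ref{lem:unique} give $v\le0$, contradicting the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:rep}, $w\in\cW$. Assume $w\not\equiv0$. By Lemma~\ref{lem:limit}, after a change of sign, $\eps(\tau)\to0$ as $\tau\to-\infty$. If $\eps$ vanishes somewhere, then $w\equiv\kappa$ by Lemma~\ref{lem:hyper}. So assume $\eps>0$. All asymptotic notation below refers to $\tau\to-\infty$.

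Suppose first that $|a|\ge\delta\eps$ along a sequence $\tau_j\to-\infty$, for some $\delta\in(0,1)$. Apply Lemma~\ref{lem:cone} at each $\tau_j$. Since $a\to0$, for large $j$ the time $\tau_1$ is the first time in $\R$ at which $|a|=\eta$, and so is independent of $j$. Thus $\eps=O(e^{3\tau/4})$. Lemma~\ref{lem:unique} gives $u=\kappa(T-t)^{-\beta}$ with $T\ge0$, as required.

It remains to exclude the case $a=o(\eps)$. Write
\[
 V_1=\mathsf b(\tau)\cdot y,\qquad V_2=y^{\mathsf T}\mathsf A(\tau)y-2\tr\mathsf A(\tau),
\]
with $\mathsf A$ symmetric. Both $\mathsf b$ and $\mathsf A$ are $O(\eps)$.

Step 1. We move the center. Fix $y_0\in\R^n$. For each $\tau_0$, let
\[
 \tilde w(y,\tau)=w(y+y_0e^{(\tau-\tau_0)/2},\tau)\in\cW .
\]
The translates of $\gamma$ by vectors of length at most $|y_0|$ have densities that are bounded in $L^2(\gamma)$. By the Cauchy--Schwarz inequality and \eqref{quadratic}, $0<\tilde\eps(\tau_0)\le C_{y_0}\eps(\tau_0)$. Applying \eqref{errors} to both $\tilde w$ and $w$, we obtain at time $\tau_0$
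\[
 \tilde a=\int v(y+y_0)\dd\gamma(y)+O(\eps^2)=a+\mathsf b\cdot y_0+y_0^{\mathsf T}\mathsf Ay_0+O(\eps^2).
\]
By Lemma~\ref{lem:sign}, every limit point $(\mathsf b_*,\mathsf A_*)$ of $(\mathsf b,\mathsf A)/\eps$ satisfies $\mathsf b_*\cdot y_0+y_0^{\mathsf T}\mathsf A_*y_0\le0$ for all $y_0$. Hence $\mathsf b_*=0$ and $\mathsf A_*\le0$. In particular,
\begin{equation}\label{neutral}
 \|v-V_2\|=o(\eps),\qquad[V_2]_{2,\tau}=(1+o(1))\eps(\tau).
\end{equation}

Step 2. We compute the evolution of the neutral mode, as in \cite{FK,MZ1}. By \eqref{quadratic} and \eqref{neutral},
\[
 \Bigl|\int V_2(v^2-V_2^2)\dd\gamma\Bigr|\le\|V_2\|_4\|v-V_2\|\,\|v+V_2\|_4=o(\eps^3).
\]
Diagonalizing $\mathsf A$ gives $\|V_2\|^2=8\tr\mathsf A^2$ and $\int V_2^3\dd\gamma=64\tr\mathsf A^3$. Thus \eqref{ode} and \eqref{quadratic} yield
\begin{equation}\label{cubic}
 \frac12\frac{\mathrm d}{\mathrm d\tau}\|V_2\|^2=c_0\langle V_2,N\rangle=64c_0c_1\tr\mathsf A^3+o(\eps^3).
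\end{equation}
Since $\|V_2\|\to0$ and $[V_2]_{2,\tau}>0$, there are times $\tau_j\to-\infty$ with $\|V_2(\tau_j)\|=[V_2]_{2,\tau_j}$. At these times the left side of \eqref{cubic} is nonnegative. Along a subsequence, $\mathsf A/\eps\to\mathsf A_*\le0$, and $8\tr\mathsf A_*^2=1$ by \eqref{neutral}. Then $\tr\mathsf A_*^3<0$, so the right side of \eqref{cubic} is negative for large $j$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem:rep}, $u=K*(u^p\mathbf 1_{\{t<0\}})$ in $\Omega=\R^n\times(-\infty,0)$. Proposition~\ref{prop:universal} gives $u\le C(-t)^{-\beta}$, and Theorem~\ref{thm2} gives the classification. If $u$ is entire, the same estimate on $\{t<T\}$ gives $u\le C(T-t)^{-\beta}$ for every $T$. Letting $T\to\infty$ shows that $u\equiv0$.
\end{proof}

\end{document}
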